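\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*), leftmargin=2pc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofsection}[1]{\par\smallskip\noindent\underline{#1:}\ }

\begin{document}
\title{Finite Mutation Type is Undecidable for Fano Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

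\begin{abstract}
We prove that, in each dimension $d\ge 16$, no algorithm decides whether a Fano polytope has finite mutation class. In particular Prince's classification of the polygons of finite mutation type has no effective analogue in high dimensions. The proof encodes an arbitrary two-counter automaton in a mutation class, using the tropicalisation of a linearisable recurrence with the Laurent property.
\end{abstract}
\maketitle

\section{Introduction}

A lattice polytope is \emph{Fano} if the origin is an interior point and every vertex is primitive. Akhtar--Coates--Galkin--Kasprzyk~\cite{ACGK} defined \emph{mutations} of such polytopes, which record how a Laurent polynomial mirror to a Fano variety changes from one torus chart to another. Ilten~\cite{Ilten} showed that the toric varieties of two polytopes related by a mutation are fibres of one flat family. This makes mutation classes basic objects in the programme to classify Fano varieties by mirror symmetry~\cite{A+,CKPT}. A polytope has \emph{finite mutation type} if its mutation class is finite up to lattice automorphisms.

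In dimension two mutation is governed by a quiver~\cite{KNP}, and Prince~\cite{Prince} proved that a Fano polygon has finite mutation type precisely when this quiver is mutation equivalent to one of type $A_1^n$, $A_2$, $A_3$, or $D_4$. His proof rests on the classifications of cluster algebras of finite type, by Fomin--Zelevinsky~\cite{FZ}, and of finite mutation type, by Felikson--Shapiro--Tumarkin~\cite{FST}. Both classifications hold in every rank, and there are also finiteness theorems for the more general Laurent phenomenon algebras, see \cite{LP,Daisey}. One might therefore hope to classify the polytopes of finite mutation type in every dimension. Prince attaches cluster algebras to certain collections of mutations in higher dimensions, but observes in \cite[\S3]{Prince} that iterating these mutations can destroy convexity.

Our main result, \textbf{Theorem~\ref{thm:main}}, shows that no effective classification exists: \emph{for each fixed $d\ge16$, deciding whether a $d$-dimensional Fano polytope has finite mutation type is equivalent to the halting problem}. It follows that the size of a finite mutation class has no computable bound. Moreover no checkable condition can play the part of the Kronecker subquiver, which detects infinite type both for polygons and for skew-symmetric cluster algebras. The polytopes we construct are far from reflexive, and we leave open the dimensions $3\le d\le15$.

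To prove that a mutation class is finite one must account for \emph{all} mutations of each of its members. We thus need a counter which can run indefinitely, but which can be stopped at every step. We build one in \S\ref{sec:recurrence} from the recurrence
\[
X_nX_{n+5}=X_{n+2}X_{n+3}+X_{n+1}+X_{n+4}.
\]
Its tropicalisation is an infinite sequence of coordinate systems on $\RR^5$, related by mutations. The key point is that there is a single piecewise linear function which is concave in the $n$th coordinate system exactly when $n\equiv4,5,0 \pmod 6$. In \S\ref{sec:main} we use further mutations to switch such conditions on and off, and so couple two counters to a finite control. The facts we need about automata are collected in \S\ref{sec:automata}, and in \S\ref{sec:mutations} we show that a list of concave functions can be encoded in one Fano polytope.

\section{Counter automata}\label{sec:automata}

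Since mutations are invertible, we use an undirected form of the counter machines of Minsky~\cite{Minsky}.

\begin{dfn}
A \emph{two-counter automaton} is a finite graph without loops, whose vertices are called \emph{states}. Each edge refers to a counter $i\in\{1,2\}$ and is either an \emph{increment}, in which case it is oriented, or a \emph{zero test}. The \emph{configuration graph} is the undirected graph on the pairs $(q,m)$, for $q$ a state and $m\in\ZZ_{\ge0}^2$, with the following edges.
\begin{itemize}
\item An increment from $q$ to $q'$ joins $(q,m)$ to $(q',m')$, where $m'$ is obtained by adding $1$ to $m_i$.
\item A zero test between $q$ and $q'$ joins $(q,m)$ to $(q',m)$ whenever $m_i=0$.
\end{itemize}
\end{dfn}

A finite list of positive rational numbers defines a partial function $\gamma$ on the positive integers: $\gamma(V)$ is the product of $V$ with the first member of the list for which this product is an integer.

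\begin{thm}[Conway~\cite{Conway}]\label{thm:conway}
The halting problem reduces to deciding, given such a list and an integer $V_0>0$, whether the sequence $V_0,\gamma(V_0),\gamma^2(V_0),\ldots$ terminates.
\end{thm}

\begin{pro}\label{pro:automata}
The halting problem reduces to deciding whether a given configuration of a two-counter automaton lies in a finite component of the configuration graph.
\end{pro}

\begin{proof}
We use the standard device of adding a clock. Multiply each fraction by one fixed prime exceeding all the numerators and denominators. This does not affect termination, and ensures that $\gamma(V)>V$. Consider the graph with edges $\{V,\gamma(V)\}$. If the orbit of $V_0$ does not terminate then its component is infinite. If it terminates at $V_\infty$ then so does the orbit of every $V$ in the component, so $V\le V_\infty$ and the component is finite.

Let $p$ be the product of the denominators. There is a set of residues $r\in\{0,\ldots,p-1\}$ on which $\gamma$ is defined, and for these $\gamma(pk+r)=a_rk+b_r$ with integers $a_r>0$ and $b_r\ge0$. Take a state $q$ and a state $q_r$ for each such $r$. Using auxiliary states, add paths which do the following.
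\begin{itemize}
\item From $q$ to $q$: subtract $p$ from $m_1$, then add $1$ to $m_2$.
\item From $q$ to $q_r$: subtract $r$ from $m_1$, then test that $m_1=0$.
\item From $q_r$ to $q_r$: subtract $1$ from $m_2$, then add $a_r$ to $m_1$.
\item From $q_r$ to $q$: test that $m_2=0$, then add $b_r$ to $m_1$.
\end{itemize}
The finite sets $C(V)=\{(q,m):m_1+pm_2=V\}$ and $C_r(V)=\{(q_r,m):m_1+a_rm_2=V\}$ are connected by the first and third paths. The second path joins $C(pk+r)$ to $C_r(a_rk)$, and the fourth joins $C_r(V)$ to $C(V+b_r)$. There are no other connections between these sets, and a path which cannot be completed contributes only a dead end of bounded length. Hence the component of $(q,(V_0,0))$ is finite exactly when that of $V_0$ is.
\end{proof}

\section{Mutations of concave functions}\label{sec:mutations}

Let $N$ and $M$ be dual lattices. By a \emph{PL function} on $M_\RR$ we mean a continuous function which agrees with an element of $N$ on each cone of a finite complete fan. The concave PL functions are exactly the functions
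\[
\psi_A(u)=\min_{v\in A}\langle u,v\rangle
\]
for lattice polytopes $A\subset N_\RR$, and we write $A=\Newt(\psi_A)$.

\begin{dfn}
A \emph{mutation} is a pair $(w,F)$, where the \emph{weight} $w\in M$ is primitive and the \emph{factor} $F\subset w^\perp$ is a lattice polytope which is not a point. It defines a homeomorphism
\[
\varphi(u)=u-\psi_F(u)w,\qquad \varphi^{-1}(u)=u+\psi_F(u)w
\]
of $M_\RR$. A concave PL function $\psi$ \emph{admits} $(w,F)$ if $\psi\circ\varphi^{-1}$ is concave. If $P$ is a Fano polytope and $\psi_P$ admits $(w,F)$, then $P$ \emph{mutates} to $\Newt(\psi_P\circ\varphi^{-1})$.
\end{dfn}

Translating $F$ inside $w^\perp$ composes $\varphi$ with an element of $\GL(M)$, so we consider factors only up to translation. We call $\langle w,v\rangle$ the \emph{height} of $v\in N$. The next lemma, together with the proof of \cite[Proposition~4]{ACGK}, shows that our definition agrees with \cite[Definition~5]{ACGK}. It is known, see Higashitani~\cite{Hig}, and we include the short proof.

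\begin{lem}\label{lem:criterion}
The function $\psi_A$ admits $(w,F)$ if and only if each vertex of $A$ of negative height $-h$ lies in a lattice translate of $hF$ which is contained in $A$.
\end{lem}

\begin{proof}
Suppose that $\psi'=\psi_A\circ\varphi^{-1}$ is concave, and let $v$ be such a vertex. On some open set we have $\psi_A=v$ and $\psi_F=v_F$, for a vertex $v_F$ of $F$. Then $\psi'=v-hv_F$ on an open set, so $\psi'\le v-hv_F$ everywhere. Composing with $\varphi$ gives $\psi_A\le v-hv_F+h\psi_F$, that is, $v-hv_F+hF\subset A$. Conversely, the condition expresses $\psi_A$ as a minimum of functions $v$, with $v$ of height $k\ge0$, and $v'+h\psi_F$, with $v'$ of height $-h$. Composed with $\varphi^{-1}$ these become $v+k\psi_F$ and $v'$, which are concave.
\end{proof}

\begin{lem}\label{lem:tools}
Suppose that $\psi=\psi_A$ admits $(w,F)$.
\begin{enumerate}
\item If $\psi$ agrees near a point $u$ with a linear function of negative height, then $u$ attains its minimum on $F$ at a single vertex.
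\item If $\psi(w)=-h<0$ then $hF$ is a Minkowski summand of the lowest face of $A$; in particular $F$ is parallel to $A$. If this face is a simplex with an edge of lattice length one, then $h=1$ and $F$ is a translate of the face.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $u$ attains its minimum on $A$ only at the vertex in question, and so the same is true on the translate of $hF$ containing it. In (ii), the lowest face is a convex hull of translates of $hF$, and so has $hF$ as a summand. The summands of a simplex are its homothets with ratio at most one, which gives the last claim.
\end{proof}

\begin{dfn}
A \emph{system} is a finite list of concave PL functions whose minimum is negative on $M_\RR\setminus\{0\}$. A \emph{mutation of a system} is a mutation admitted by every member; applying it to every member gives a new system.
\end{dfn}

A variant of the Cayley construction turns systems into Fano polytopes.

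\begin{pro}\label{pro:cayley}
One can effectively assign to each system $\Sigma$ on $M_\RR$ a Fano polytope $P(\Sigma)\subset N_\RR\oplus\RR^2$, compatibly with the action of $\GL(N)$, so that:
\begin{enumerate}
\item the mutations of $P(\Sigma)$ are, up to isomorphism, the polytopes $P(\Sigma')$ with $\Sigma'$ a mutation of $\Sigma$;
\item for each $\psi\in\Sigma$, a translate of a positive integer multiple of $\Newt(\psi)$ is a face of $P(\Sigma)$.
\end{enumerate}
\end{pro}

\begin{proof}
Choose an odd integer $k\ge5$ larger than the length of $\Sigma$, and put $c=k!+1$. Let $Z$ be the polygon with vertices $(0,1)$ and $(a,a^2-c)$, for odd $a$ with $|a|\le k$. These vertices $z_j$ are primitive. The two edges at $(0,1)$ have lattice length $1$ and lattice distance $k$ from the origin; the others have length $2$ and distance at least $c-1$. Thus every edge is shorter than its distance from the origin. Call $(0,1)$ and $(\pm1,1-c)$ the \emph{special} vertices; they span $\RR^2$ as a cone. Assign the Newton polytopes of the members of $\Sigma$ to distinct non-special vertices, and assign $\{0\}$ to all other vertices. Writing $A_j$ for the polytope assigned to $z_j$, set
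\[
P(\Sigma)=\conv\Big(\bigcup_j KA_j\times\{z_j\}\Big),
\]
where the integer $K$, depending only on $Z$, is chosen below. The sets $KA_j\times\{z_j\}$ are faces, and they contain all the vertices. So the vertices are primitive, and the origin is interior because $\Sigma$ is a system.

Let $((w,\zeta),F)$ be a mutation of $P(\Sigma)$, with lowest height $-h$. Suppose that the projection of $F$ to $\RR^2$ is not a point. By Lemma~\ref{lem:tools}(ii) the projection of the lowest face contains a lattice segment of length $h$. Hence $h\le D$, where $D$ is the greatest length of a lattice segment in $Z$. As $\langle\zeta,z_j\rangle\ge-D$ at the special vertices, there is a constant $C$, computable from $Z$, with $|\langle\zeta,z_j\rangle|\le C$ for all $j$. Take $K>C+D$. If $w\ne0$ then some vertex has height at most $-K+C<-h$, which is absurd. If $w=0$ then $Z$ has an edge of length at least $h$ at distance $h$, which is also impossible.

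So $F$ is parallel to $N$. By Lemma~\ref{lem:criterion} no special vertex $(0,z_j)$ can have negative height, and therefore $\zeta=0$. The condition of Lemma~\ref{lem:criterion} now holds for $P(\Sigma)$ exactly when it holds for every $A_j$, and the mutation acts on each $A_j$ separately.
\end{proof}

From now on we regard the functions as fixed and a mutation as a change of coordinates, or \emph{chart}; compare \cite{GHKK,EHM}. Linearity and concavity depend on the chart.

\section{A tropical recurrence}\label{sec:recurrence}

Let $X_0,\ldots,X_4$ be independent variables, and define $X_n$ for all $n\in\ZZ$ by the vanishing of
\[
R_n=X_nX_{n+5}-X_{n+2}X_{n+3}-X_{n+1}-X_{n+4}.
\]
This is one of the `Little Pi' recurrences of Alman--Cuenca--Huang~\cite{ACH}, which generalise those of Heideman--Hogan~\cite{HH}. Their Laurent property and linear relations with periodic coefficients are known~\cite{ACH,KKMT,HP}. We verify the formulae we need directly. Put
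\[
\cJ_n=\frac{1+X_nX_{n+3}+X_{n+1}X_{n+4}+X_{n+2}X_{n+5}}{X_{n+2}X_{n+3}},
\qquad
\cH_n=\frac{X_n+X_{n+6}+\cJ_{n+2}}{X_{n+3}}.
\]

\begin{lem}\label{lem:laurent}
We have $\cJ_{n+3}=\cJ_n$ and $\cH_{n+2}=\cH_n$. Each of $X_n$, $\cJ_n$, $\cH_n$ is a Laurent polynomial in any five consecutive terms of the sequence.
\end{lem}

\begin{proof}
Expanding both sides shows that
\[
X_2X_3X_5X_6(\cJ_0-\cJ_3)=X_3X_6R_0+(X_4X_5+X_3)R_1-(X_3X_4+X_5)R_2-X_2X_5R_3=0.
\]
Subtracting the numerators of $\cJ_{n+1}$ and $\cJ_n$ gives
\begin{equation}\label{eq:linear}
X_{n+6}-X_n=\cJ_{n+1}X_{n+4}-\cJ_nX_{n+2}.
\end{equation}
Therefore $X_3X_5(\cH_0-\cH_2)=(X_1+X_4)-(X_4+X_7)+(\cJ_2X_5-\cJ_1X_3)=0$. The recurrence shows that $X_{-1}$, $X_5$, $X_6$ are Laurent polynomials in $X_0,\ldots,X_4$. Hence so are $\cJ_{-1}$, $\cJ_0$, $\cJ_1$, then all $X_n$ by \eqref{eq:linear}, and then $\cH_0$ and $\cH_1$.
\end{proof}

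Let $Y$ be the space of real sequences $(x_n)_{n\in\ZZ}$ such that
\[
x_n+x_{n+5}=\min(x_{n+2}+x_{n+3},\,x_{n+1},\,x_{n+4}).
\]
The coordinates $(x_n,\ldots,x_{n+4})$ identify $Y$ with $\RR^5$, and we call this \emph{chart $n$}. Let $\eps_j\in Y$ be the point with $x_j=1$ and $x_i=0$ for $0<|i-j|\le4$. It is a standard basis vector in each chart containing $x_j$, and the recurrence gives
\begin{equation}\label{eq:eps}
x_i(\eps_j)=-\lfloor(|i-j|-2)/3\rfloor\qquad\text{for }|i-j|\ge2.
\end{equation}
Up to a linear map, chart $n+1$ is obtained from chart $n$ by the mutation with weight $\eps_n$ and factor $\conv(x_{n+2}+x_{n+3},x_{n+1},x_{n+4})$, the \emph{forward step}. Similarly chart $n-1$ is obtained by the \emph{backward step}, with weight $\eps_{n+4}$ and factor $\conv(x_{n+1}+x_{n+2},x_n,x_{n+3})$.

Let $J_n$ and $H_n$ be the functions on $Y$ obtained from the formulae for $\cJ_n$ and $\cH_n$ by replacing $(+,\times,1)$ with $(\min,+,0)$. Call a PL function \emph{universal} if it is concave in every chart; sums and minima of universal functions are universal. Tropicalisation respects identities between subtraction-free expressions, and sends such an expression for a Laurent polynomial with Newton polytope $A$ to $\psi_A$. So by Lemma~\ref{lem:laurent} we have $J_{n+3}=J_n$ and $H_{n+2}=H_n$, and all of $x_n$, $J_n$, $H_n$ are universal. Note also that the \emph{reflection} $x_j\mapsto x_{c-j}$ preserves $Y$, and sends $J_n$ to $J_{c-5-n}$ and $H_n$ to $H_{c-n}$.

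We shall use the following functions on $Y$:
\begin{gather*}
e_n=x_{n+2}-x_n,\qquad d_n=x_{n+3}-x_n,\\
f_n=x_{n+2}+x_{n+3}-x_{n+1},\qquad g_n=x_{n+2}+x_{n+3}-x_{n+4},\qquad k_n=\max(0,f_n,g_n).
\end{gather*}
The recurrence is equivalent to each of the equations
\begin{equation}\label{eq:kick}
e_{n+3}=e_n-k_n,\qquad d_{n+2}=d_n-k_n.
\end{equation}
Near a point where $f_n,g_n<0$, charts $n$ and $n+1$ are therefore related by the \emph{linear recurrence} $x_n+x_{n+5}=x_{n+2}+x_{n+3}$. Solutions of the linear recurrence satisfy $x_{n+6}-x_n=e_0+e_1+e_2$. At the constant sequence $\delta=(\ldots,-1,-1,\ldots)$ we have $f_n=g_n=-1$ for all $n$. Thus, in any chart, each $x_j$ is linear near $\delta$.

We now construct the functions which detect the position of the counter. Set
\begin{gather*}
\lambda_r=2x_{r+1}-x_r-x_{r+2},\qquad
\Psi_r=H_r+3H_{r+1}+\min(J_{r+1},\,J_{r+2},\,J_r+H_r),\\
T_r=\min(\lambda_r,\Psi_r).
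\end{gather*}
The function $\Psi_r$ is universal, and $\Psi_{r+6}=\Psi_r$.

\begin{pro}\label{pro:tests}
We have $T_{r+6}=T_r$, and $T_r$ is concave in chart $n$ if and only if $n\equiv r-2$, $r-1$, or $r\pmod 6$. For $n\ge0$, the function $-x_0$ is concave in chart $n$ if and only if $n=0$.
\end{pro}

\begin{proof}
We may take $r=0$. The definitions and periodicity of $J_n$ and $H_n$ give
\begin{equation}\label{eq:bounds}
J_n\le\min(e_n,\,-e_n,\,e_{n+2}-e_{n+1}),\qquad H_{n+1}\le d_n\le-H_n.
\end{equation}
Put $\vartheta=-H_0-H_1$. By \eqref{eq:kick} and \eqref{eq:bounds} we have $f_n,g_n\le k_n\le\vartheta$ and $|d_n+d_{n+1}|\le\vartheta$. The identities
\[
f_{n+1}=g_n+2e_{n+2},\qquad g_{n+1}=f_n+2e_{n+2}-d_{n+1}-d_{n+2}
\]
now show that
\begin{equation}\label{eq:quiet}
e_{n+2}\le-\vartheta\ \Rightarrow\ k_{n+1}=0,\qquad\qquad e_{n+2}\ge\vartheta\ \Rightarrow\ k_n=0.
\end{equation}

Consider a point at which $\lambda_0<\Psi_0$. We have $\lambda_0=(d_0-d_1)+(e_2-e_1)$ and $d_0-d_1\ge2H_1$, so
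\[
e_2-e_1+\vartheta<\min(J_1,J_2,J_0+H_0)\le\min(-e_1,\,e_2,\,e_2-e_1+H_0).
\]
That is, $e_2<-\vartheta$, $e_1>\vartheta$, and $H_0>\vartheta$. Applying \eqref{eq:quiet} and \eqref{eq:kick} alternately we find
\[
k_1=0,\quad e_4=e_1,\quad k_2=0,\quad e_5=e_2,\quad k_4=0,\quad e_7=e_1,\quad k_5=0,\quad e_8=e_2.
\]
Next, $g_0=f_0-d_1$ and $f_3=g_3+d_4$ are both at most $\vartheta-H_0<0$, while $g_3=x_2+e_2+e_4-e_5=f_0$. Hence $k_3=k_0$, and so $d_6-d_7=d_0-d_1$. It follows that $\lambda_6=\lambda_0$ at this point.

The reflection $x_j\mapsto x_{2-j}$ fixes $\lambda_0$ and $\Psi_0$, so $\lambda_0<\Psi_0$ also implies $\lambda_{-6}=\lambda_0$. Shifting indices, $\lambda_6<\Psi_0$ implies $\lambda_0=\lambda_6$. This proves that $T_6=T_0$. Since $\lambda_0$ is linear in charts $-2$, $-1$, and $0$, the function $T_0$ is concave in the charts claimed.

For the remaining charts consider the $6$-periodic point
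\begin{equation}\label{eq:joint}
u^*\in Y,\qquad (x_0,\ldots,x_5)=(-1,-3,-1,-2,-2,-2).
\end{equation}
Here $(J_0,J_1,J_2)=(-2,-1,-1)$ and $(H_0,H_1)=(1,-1)$, so $\lambda_0=-4<-3=\Psi_0$. Near $u^*$ we therefore have
\[
T_0=\lambda_0=2x_1-x_2+x_5-\min(x_2+x_3,x_1),
\]
which is not concave in chart $1$. Since $f_1,g_1,f_2,g_2<0$ at $u^*$, charts $1$, $2$, and $3$ are linearly related near $u^*$, and $T_0$ is concave in none of them.

Finally, if $-x_0$ is concave in chart $n\ge1$ then $x_0$ is linear there. Its coefficients $x_0(\eps_n),\ldots,x_0(\eps_{n+4})$ are at most zero, which contradicts $x_0(\delta)=-1$.
\end{proof}

We next rule out some unwanted mutations by cutting off a corner. Let $\mu_n$ denote the mutation of chart $n$ with weight $\eps_{n+2}$ and factor $\conv(0,x_n+x_{n+3},x_{n+1}+x_{n+4})$.

\begin{lem}\label{lem:pins}
There are PL functions $\Pi_1,\Pi_2,\Pi_3$ on $Y$, concave in every chart $n\ge0$, with the following properties. For each $n\ge0$ one of $\Pi_1$, $\Pi_2$ does not admit $\mu_n$, and $\Pi_3$ does not admit the backward step from chart $0$.
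\end{lem}

\begin{proof}
Let $U$ be the open cone on which $e_0+e_1+e_2<0$ and $f_n,g_n<0$ for $0\le n\le5$. By induction, on $U$ the terms $x_0,x_1,\ldots$ satisfy the linear recurrence, since $f_n$ and $g_n$ then decrease when $n$ increases by $6$. So all the charts $n\ge0$ are linearly related on $U$. The point $p=\eps_{-5}$ has $x_n=-1-\lfloor n/3\rfloor$ for $n\ge0$, and lies in $U$.

Work in chart $0$. Let $\rho$ be the minimum and $\sigma$ the sum of $2x_0,2x_1,2x_2,x_3,x_4$. Then $\sigma-5\rho\ge0$, with equality only on the line $\RR p$, and $\sigma(p)<0$. By compactness there is an integer $L>0$ such that $L(\sigma-5\rho)+\sigma$ is positive outside $U\cup\{0\}$. Given a universal function $\theta$, an integral linear function $\ell\ge\theta$ with $\ell(p)=\theta(p)$, and an integer $K>0$, put
\[
v=K\ell+(L+1)\sigma,\qquad \Pi=\min(K\theta+5L\rho,\ v).
\]
Near any non-zero point outside $U$, the function $\Pi$ equals the universal function $K\theta+5L\rho$. On $U$ the function $v$ is linear in every chart $n\ge0$. Hence $\Pi$ is concave in all these charts. Moreover $\Pi=v$ near $p$.

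For $\Pi_1$ take $\theta=J_0$ and $\ell=x_1+x_4-x_2-x_3$, with $K$ so large that $v$ is negative on $(0,0,1,0,0)$ and $(1,0,0,1,0)$. The linear recurrence identifies these two vectors with the weight of $\mu_n$, for $n\equiv0$ and $n\equiv1\pmod 3$ respectively. For these $n$ we have $x_n+x_{n+3}=x_{n+1}+x_{n+4}<0$ at $p$, so $\Pi_1$ does not admit $\mu_n$ by Lemma~\ref{lem:tools}(i). Lowering all indices in $\Pi_1$ by one gives $\Pi_2$, which deals with $n\equiv2\pmod3$.

For $\Pi_3$ take $\theta=x_{-1}$ and $\ell=x_3-x_4$, with $K$ so large that $v(\eps_4)<0$. Since $x_1+x_2=x_3<x_0$ at $p$, Lemma~\ref{lem:tools}(i) applies again.
\end{proof}

Let $\cB$ denote the list $J_0,J_1,J_2,H_0,H_1,x_0,\ldots,x_5,\Pi_1,\Pi_2,\Pi_3$.

\begin{pro}\label{pro:counter}
The function $\min(J_0,J_1,J_2,x_0,x_1)$ is negative on $Y\setminus\{0\}$, so $\cB$ is a system in each chart $n\ge0$. A mutation of this system which is also admitted by $T_{n+1}$ is either the forward step or, if $n>0$, the backward step.
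\end{pro}

\begin{proof}
We first record some Newton polytopes in chart $0$. The vertices of $\Newt(J_0)$ are
\begin{align*}
v_1&=-e_0, & v_2&=e_2-e_1, & v_3&=e_0,\\
v_4&=-x_2-x_3, & v_5&=x_1-x_0-x_3, & v_6&=x_4-x_0-x_3.
\end{align*}
The reflection $x_j\mapsto x_{4-j}$ exchanges $J_0$ with $J_2$ and fixes $J_1$, $H_0$, $H_1$, $T_1$. We write $v_i'$ for the reflection of $v_i$. Call the sum of the coefficients of a linear function its \emph{degree}. The face of $\Newt(J_i)$ of top degree is
\begin{equation}\label{eq:top}
\conv(e_i,\,-e_i,\,e_{i+2}-e_{i+1}),\qquad\text{with indices in }\{0,1,2\}\text{ taken modulo }3.
\end{equation}
Since $X_5$ and $X_6$ are polynomial in $X_2$, the coefficient of $x_2$ is non-negative on $\Newt(J_1)$. The terms of $\cH_0$ of highest degree in $X_0,X_2,X_4$, and those of $\cH_1$ of highest degree in $X_1,X_3$, give faces
\begin{align*}
\Delta_0&=\conv(x_4-x_1,\ x_0-x_3,\ x_2-x_1-x_3)\subset\Newt(H_0),\\
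\Delta_1&=\conv(x_1-x_4,\ x_3-x_0,\ x_1-x_0-x_2,\ x_3-x_2-x_4)\subset\Newt(H_1).
\end{align*}
Both are simplices with edges of length one, and each has two vertices of top degree.

Write $[a,b]$ for the vector $(a,b,a,b,a)$. A point at which all $J_i\ge0$ has $e_0=e_1=e_2=0$, so it equals some $[a,b]$; and $a,b\le0$ because $v_5,v_6\ge0$. If also $x_0,x_1\ge0$ then it is the origin. This proves the first claim.

Now let $(w,F)$ be a mutation as in the statement, and shift indices so that $n=0$. It is admitted by all $J_i$ and $H_i$, by $T_1$, and by six consecutive $x_j$. By Lemma~\ref{lem:pins} it suffices to show that it is a forward step, a backward step, or $\mu_0$. We make two observations.
\begin{enumerate}[label=(\Alph*)]
\item \emph{If some $v_i$ has negative height, then all those of negative height have height $-1$, and $F$ is their convex hull. The same holds for the $v_i'$.} Indeed, the only affine relation among the $v_i$ is $v_2+v_3+v_4=v_1+v_5+v_6$, so every proper face of $\Newt(J_0)$ is a simplex. The lowest face cannot contain both $v_1$ and $v_3=-v_1$, and all other edges have length one. So Lemma~\ref{lem:tools}(ii) applies.
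\item \emph{If $F$ has at least two vertices of top degree and $e_0+e_1+e_2$ vanishes at $w$, then the coordinates of $w$ are non-negative.} Indeed, the solution of the linear recurrence which starts with $w$ has period $6$, and its $j$th term is the height of the linear function which agrees with $x_j$ near $\delta$. Apply Lemma~\ref{lem:tools}(i) at $\delta$.
\end{enumerate}
Let $e$ denote the value of $(e_0,e_1,e_2)$ at $w$, and let $F^+$ be the face of $F$ of top degree.

\proofsection{The case $e=0$}
Here $w=[a,b]$, and $v_i$, $v_i'$ have height zero for $i\le3$. No edge of $\conv(v_4,v_5,v_6)$ is parallel to an edge of $\conv(v_4',v_5',v_6')$. Since $v_5,v_5'$ have height $-a$ and $v_6,v_6'$ have height $-b$, (A) shows that $a,b\le0$. If both are negative then all $f_j,g_j$ are negative at $w$. So each $x_j$ is linear near $w$ and negative there, contrary to Lemma~\ref{lem:tools}(ii). If exactly one is negative then $\Delta_0$ or $\Delta_1$ is a lowest face, of negative height. Then $F$ is this face, contrary to (B).

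\proofsection{The case $e\ne0$ and $\dim F^+>0$}
By Lemma~\ref{lem:criterion} the concave functions defined by the triangles \eqref{eq:top} admit $(w,F^+)$. So, by Lemma~\ref{lem:tools}(ii), whenever $e_i\neq0$ at $w$ we have $e_i=\pm1$ and $e_{i+2}-e_{i+1}=-1$ there. Thus $e$ is a cyclic permutation of $(1,0,-1)$, and $w$ has non-negative coordinates by (B). If $e=(-1,1,0)$ then $v_5$ has height at most $-2$, contrary to (A), and $e=(0,-1,1)$ is the reflection of this case. Otherwise $w=\eps_2+[a,b]$ with $a,b\ge0$, and $v_4$ has height $-1-a-b$. By (A) we have $w=\eps_2$ and $F=\conv(v_1,v_2,v_4)$. This is the mutation $\mu_0$.

\proofsection{The case $e\ne0$ and $\dim F^+=0$}
By (A) at most one of $v_1,v_2,v_3$ has negative height, and likewise for $v_1',v_2',v_3'$. The coefficient vectors of the differences $v_i-v_j$, for $i\le3<j$, are as follows.
\[
\begin{array}{c|ccc}
 & v_4 & v_5 & v_6\\ \hline
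v_1 & (1,0,0,1,0) & (2,-1,-1,1,0) & (2,0,-1,1,-1)\\
v_2 & (0,1,0,0,1) & (1,0,-1,0,1) & (1,1,-1,0,0)\\
v_3 & (-1,0,2,1,0) & (0,-1,1,1,0) & (0,0,1,1,-1)
\end{array}
\]
Suppose that both triples contain a vertex of negative height. Then each edge of $F$ at $F^+$ occurs both in this table and in its reflection. Up to reflection there are two possibilities. In the first, $F$ is a translate of both $\conv(v_2,v_4)$ and $\conv(v_1',v_4')$. Then $v_1$ and $v_3$ have height zero, so the affine relation gives $v_5+v_6$ height $-2$, which is absurd. In the second, $F$ is a translate of both $\conv(v_2,v_5)$ and $\conv(v_2',v_5')$. Then $e_0$ and $e_2$ vanish at $w$, so $v_2+v_2'=e_2-e_0$ has height zero, which is again absurd.

After a reflection we may therefore assume that $v_1'=e_2$, $v_2'=e_1-e_0$, and $v_3'=-e_2$ have non-negative height. Exactly one of $v_1,v_2,v_3$ then has negative height. It is not $v_1$, since $e_1\ge e_0=1$ would make $v_2$ negative too. If it is $v_2$ then $e=(0,1,0)$. If it is $v_3$ then $e=(-1,-h,0)$ with $h\ge0$. If $h>0$ then Lemma~\ref{lem:criterion}, applied to the vertex $e_1$ of top degree, gives $e_1+h(F-F^+)\subset\Newt(J_1)$. By the last row of the table this set contains a point with negative coefficient of $x_2$, so in fact $h=0$.

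We have shown that $w=\eps_3+[a,b]$, with $F^+=v_2$, or $w=\eps_0+[a,b]$, with $F^+=v_3$. In both cases $v_5$ and $v_6$ have heights $-1-a$ and $-1-b$, and $v_4$ has height at least $-1-a-b$. By (A) we have $a,b\le0$ and $ab=0$.

If $a<0$ then $F$ is a segment in the direction $v_2-v_6$ or $v_3-v_6$, and the vertex $x_4-x_1$ of $\Delta_0$ has height $a$. Both directions have degree zero in $x_0,x_2,x_4$, so the translate given by Lemma~\ref{lem:criterion} lies in $\Delta_0$. But $v_2-v_6$ is parallel to the opposite edge of $\Delta_0$, and $v_3-v_6$ is not parallel to $\Delta_0$ at all, so this is impossible. If $b<0$ we argue in the same way with the vertex $x_1-x_4$ of $\Delta_1$. The direction $v_3-v_5$ is parallel to an edge of $\Delta_1$ not containing this vertex, and $v_2-v_5$ is not parallel to $\Delta_1$.

If $w=\eps_3$ then $F=\conv(v_2,v_4,v_5,v_6)$. Near the shift $(-2,-1,-3,-1,-2)$ of the point \eqref{eq:joint} we have $T_1=2x_2-x_1-x_3$, which has height $-1$. This point takes the values $1,4,2,1$ on the vertices of $F$, contrary to Lemma~\ref{lem:tools}(i). The only remaining possibility is $w=\eps_0$ and $F=\conv(v_3,v_5,v_6)$. This is the forward step, and its reflection is the backward step.
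\end{proof}

\section{Undecidability of finite type}\label{sec:main}

We now combine two copies of $Y$ with a finite control to prove the main result.

\begin{thm}\label{thm:main}
Fix $d\ge16$. There is an algorithm which, given a two-counter automaton and a configuration, constructs a $d$-dimensional Fano polytope which has finite mutation type if and only if the configuration lies in a finite component. Consequently finite mutation type is undecidable in dimension $d$, and the problem is equivalent to the halting problem.
\end{thm}

We first describe the construction. Form a graph $\Gamma$ from the automaton by subdividing each increment with six new vertices, and each zero test with one. This graph is simple and has no triangles. Give each vertex $s$ a \emph{window} $W_s\subset\ZZ_{\ge0}^2$, defined by the following conditions on $n=(n_1,n_2)$. Congruences are modulo $6$, and $i$ is the counter to which the edge refers.
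\begin{itemize}
\item For a state: $n_1\equiv n_2\equiv0$.
\item For the $j$th new vertex along an increment, $0\le j\le5$: $n_i\equiv j$ or $j+1$, and $n_{3-i}\equiv0$.
\item For the new vertex on a zero test: $n_i=0$ and $n_{3-i}\equiv0$.
\end{itemize}
A pair $n$ defines a chart on $Y\times Y$. By Proposition~\ref{pro:tests}, $W_s$ is the set of charts in which certain functions, the \emph{tests of $s$}, are all concave. On the $i$th factor we use $T_{j+1},T_{j+2}$ to impose `$n_i\equiv j$ or $j+1$'; we use $T_0,T_1,T_2$ to impose `$n_i\equiv0$'; and we add $-x_0$ to these three to impose `$n_i=0$'. Observe that
\begin{equation}\label{eq:active}
\text{if $n\in W_s$ then, for $i=1,2$, the function $T_{n_i+1}$ on the $i$th factor is a test of $s$.}
\end{equation}

Label the vertices of $\Gamma$ by distinct integers. Let $E_0$ be the set of all vertices, and let $E_1,\ldots,E_l$ be the pairs of non-adjacent vertices. For $0\le c\le l$ let
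\[
I_c=\min(cx_0+x_1,\ (c+1)x_2)
\]
on the first factor of $Y\times Y$. Let $\Theta$ be the sum of $x_0+\cdots+x_7$ over both factors, and put
\[
B_s=\Theta+\sum_{c\,:\,s\in E_c}I_c.
\]
These functions are universal. Since $T_r+x_r+x_{r+2}=\min(2x_{r+1},\Psi_r+x_r+x_{r+2})$, the function $T+B_s$ is universal for every test $T$. Moreover, in any chart and for any set $R$ of vertices,
\begin{equation}\label{eq:clause}
-I_c+\sum_{s\in R}B_s\ \text{ is concave if and only if }\ R\cap E_c\ne\varnothing.
\end{equation}
Indeed, if $R$ meets $E_c$ then the term $-I_c$ cancels. Otherwise concavity fails near $(\delta,\delta)$, where $\Theta$ is linear and the functions $I_0,\ldots,I_l$ bend along distinct hyperplanes.

Our system lives on the space $Y\times Y\times\RR^{d-13}\times\RR$ of dimension $d-2$. Write $t=(t_0,t_1,t_2,\ldots)$ and $y$ for the coordinates on the last two factors, and set
\[
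\tau_s=t_0+st_1+s^2t_2,\qquad G_S=\sum_{s\in S}\min(0,\tau_s+B_s),\qquad G=G_{E_0}.
\]
For $S\subset E_0$, \emph{chart $(n,S)$} consists of chart $n$ on $Y\times Y$, the coordinates $t$, and the coordinate $y_S=y-G_S$. Writing $\bar S=E_0\setminus S$, we have
\[
y=y_S+G_S,\qquad G-y=-y_S+G_{\bar S}.
\]

By the first claim of Proposition~\ref{pro:counter} and homogeneity, there is a universal function $\Phi$ on $Y\times Y$ such that $\Phi\le T-|B_s|$ for all $s$, whenever $T$ is a test or one of the $-I_c$. For $V=E_0$, or $V$ a single vertex, let $\Omega_V$ be the sum of $\Phi$ and the minimum of the functions $-\tau_s$ ($s\in V$) and $\tau_s$ ($s\notin V$).

\begin{dfn}\label{def:system}
Let $\Sigma$ be the following list of functions.
\begin{enumerate}
\item The members of $\cB$ on each factor $Y$, and the functions $\pm t_j$, $y$, and $G-y$.
\item The functions $y+\min(-I_0,\Omega_{E_0})$ and $G-y+\min(-I_c,\Omega_{E_0})$ for $1\le c\le l$.
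\item The functions $G-y+\min(T,\Omega_{\{s\}})$, for each vertex $s$ and each test $T$ of $s$.
\end{enumerate}
Call $(n,S)$ \emph{valid} if $S$ is a vertex or an edge of $\Gamma$, and $n\in W_s$ for all $s\in S$.
\end{dfn}

\begin{lem}\label{lem:valid}
For $n\in\ZZ_{\ge0}^2$, the list $\Sigma$ is a system in chart $(n,S)$ if and only if $(n,S)$ is valid.
\end{lem}

\begin{proof}
The functions in (i) are concave in all these charts, and their minimum is negative away from the origin. Up to the linear term $\pm y_S$, each of the others has the form $G_R+\min(T,\Omega_V)$, with $R=S$ or $R=\bar S$. We claim that this is concave if and only if $T+\sum_{s\in R\cap V}B_s$ is.

Put $L=\sum_{s\in R\cap V}(\tau_s+B_s)$, so that $L\ge G_R$. Where $T<\Omega_V$, the choice of $\Phi$ ensures that $\tau_s+B_s$ is negative for $s\in V$ and positive for $s\notin V$; so $L=G_R$ there. Hence
\[
G_R+\min(T,\Omega_V)=\min(L+T,\ G_R+\Omega_V),
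\]
which is concave if $L+T$ is. For the converse, choose $t$ so that $\tau_s<0$ for $s\in V$ and $\tau_s>0$ otherwise: take $\tau_s=-1$ if $V=E_0$, and $\tau_s=2(s-s_0)^2-1$ if $V=\{s_0\}$. Given a bounded subset of $Y\times Y$, after scaling $t$ we have $T<\Omega_V$ on it, and our function restricts there to $T+\sum_{s\in R\cap V}B_s$ plus a constant. This proves the claim. Note that the converse holds in any chart on $Y\times Y$, not only those indexed by pairs $n$.

By \eqref{eq:clause}, the functions in (ii) are therefore concave exactly when $S$ is non-empty and contains no non-adjacent pair. Those in (iii) are always concave if $s\notin S$, and if $s\in S$ they are all concave exactly when $n\in W_s$.
\end{proof}

\begin{lem}\label{lem:summands}
Let $\chi$ be a PL function on $Y\times Y\times\RR^{d-13}$ such that $\chi$ and $G-\chi$ are concave in chart $n$. Then $\chi$ differs from some $G_S$ by a linear function.
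\end{lem}

\begin{proof}
The function $\chi$ is affine on any convex set on which $G$ is. Subtracting a linear function, we may assume that $\chi$ vanishes on the convex cone where all $\tau_s+B_s\ge0$. Fix all coordinates other than $t_0,t_1,t_2$. On this copy of $\RR^3$, $\chi$ bends only along the planes $\tau_s+B_s=0$. Any three of the $\tau_s$ are linearly independent, so these planes are distinct and no three contain a common line. Hence the change of gradient of $\chi$ is constant along each plane, and $\chi=\sum_s a_s\min(0,\tau_s+B_s)$ on this slice. Concavity gives $0\le a_s\le1$, and $a_s$ is an integer because the slopes of $\chi$ in the direction $t_0$ are. So $\chi$ agrees with a unique $G_S$ on each slice, and by continuity $S$ does not depend on the slice.
\end{proof}

Call two valid pairs $(n,S)$ and $(n',S')$ \emph{adjacent} if either $S=S'$ and $n-n'$ is plus or minus a standard basis vector, or $n=n'$ and one of $S$, $S'$ properly contains the other.

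\begin{pro}\label{pro:graph}
Let $(n,S)$ be valid. Up to linear changes of coordinates, the mutations of $\Sigma$ in chart $(n,S)$ lead exactly to the adjacent valid charts.
\end{pro}

\begin{proof}
Adjacent charts differ either by a forward or backward step on one factor $Y$, or by a mutation with weight in the direction $\pm y_S$ and factor $\Newt(G_{\{s\}})$. By Lemma~\ref{lem:valid} these are mutations of $\Sigma$.

Conversely let $(w,F)$ be a mutation of $\Sigma$, and write $w=(w_1,w_2,w_t,w_y)$. The Newton polytopes of $\pm t_j$ are points, so $w_t=0$ by Lemma~\ref{lem:tools}(ii). Let $N_i$ denote the lattice spanned by the coordinates on the $i$th factor $Y$. If $w_i\ne0$ then some member of $\cB$ on that factor is negative at $w$, and so $F$ is parallel to $N_i$.

\proofsection{The case $w_y=0$}
Exactly one $w_i$ is non-zero, and we may regard $(w,F)$ as a mutation of $\cB$ on the $i$th factor. Choose $s\in S$. The functions in Definition~\ref{def:system}(iii) are concave after the mutation, and so, by the proof of Lemma~\ref{lem:valid}, are the tests of $s$. By \eqref{eq:active} and Proposition~\ref{pro:counter} the mutation is a step to a chart $(n',S)$ with $n'\in\ZZ_{\ge0}^2$. This pair is valid by Lemma~\ref{lem:valid}.

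\proofsection{The case $w_y\ne0$}
Either the vertex $y_S$ of $\Newt(y)$ or the vertex $-y_S$ of $\Newt(G-y)$ has negative height. This vertex is the only point of its polytope at which the coefficient of $t_0$ vanishes. By Lemma~\ref{lem:criterion} the coefficient of $t_0$ is not constant on $F$, and therefore $w_1=w_2=0$. So $w_y=\pm1$, and the mutation replaces the coordinate $y_S$ with $y-\chi$, where $\chi=G_S\pm\psi_F$. Since $y$ and $G-y$ remain concave, Lemma~\ref{lem:summands} shows that $\chi=G_{S'}$ for some $S'$, up to a linear function. Then $G_{S'}-G_S$ is concave or convex, and not linear. Restricting it to a general line in the direction $t_0$ shows that one of $S$, $S'$ properly contains the other. Again $(n,S')$ is valid by Lemma~\ref{lem:valid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify the configuration $(q,m)$ with the valid pair $(6m,\{q\})$. By the choice of windows, crossing the six vertices on an increment raises $n_i$ by exactly $6$ and fixes $n_{3-i}$, while the vertex on a zero test can be entered only if $n_i=0$. So the graph of valid pairs is obtained from the configuration graph by subdividing each edge into a finite path, and attaching a finite dead end wherever an increment cannot be reversed because its counter is zero. In particular, corresponding components are both finite or both infinite.

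Regard $\Sigma$ as a system in the chart of the given configuration, and let $P=P(\Sigma)$. This is a Fano polytope of dimension $d$. It can be computed from the automaton, since the choice of $\Phi$ involves only finitely many inequalities between explicit PL functions. By Propositions~\ref{pro:cayley} and~\ref{pro:graph}, the mutation class of $P$ consists of the polytopes defined by $\Sigma$ in the charts of one component of the graph of valid pairs.

If this component is finite then $P$ has finite mutation type. If it is infinite then some $n_i$ is unbounded on it. The universal function $x_0$ admits the forward step from chart $n_i$. So by \eqref{eq:eps} and Lemma~\ref{lem:tools}(ii), for $n_i\ge5$ its Newton polytope in that chart contains a lattice segment of length $\lfloor(n_i-2)/3\rfloor$. By Proposition~\ref{pro:cayley}(ii) the number of lattice points is unbounded on the mutation class of $P$, which is therefore infinite.

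Proposition~\ref{pro:automata} now reduces the halting problem to finite mutation type in dimension $d$. Conversely, the mutations of a Fano polytope $P$ can be listed effectively, as in \cite[Proposition~3]{ACGK}. By Lemma~\ref{lem:tools}(ii), $-\psi_P(w)$ is at most the greatest length of a lattice segment in $P$, and $F$ is a translate of a lattice polytope in $P$. Isomorphism of lattice polytopes is decidable, so there is a search through the mutation class which halts exactly when the class is finite.
\end{proof}

\begin{cor}\label{cor:consequences}
Fix $d\ge16$, and consider Fano polytopes of dimension $d$.
\begin{enumerate}
\item No computable function of the volume of $P$ bounds the size of the mutation class of $P$ for all $P$ of finite mutation type.
\item There is no decidable property of polytopes such that a mutation class is infinite if and only if some member of it has this property.
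\item If \textup{ZFC} is consistent, there is a polytope whose mutation class is infinite but cannot be proved to be infinite in \textup{ZFC}.
\end{enumerate}
\end{cor}

\begin{proof}
Run the search described above. A bound as in (i) would tell us when to abandon it. If (ii) or (iii) failed, we could search in parallel for a member with the given property, or for a proof that the class is infinite. Such a proof cannot exist for a finite class if ZFC is consistent, since finiteness is verified by a finite computation. In each case we would have an algorithm contradicting Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
For polygons, the presence of a multiple arrow in the associated quiver is a property of the kind excluded in Corollary~\ref{cor:consequences}(ii), by \cite{Prince} and \cite{FZ}. In the classes constructed here every factor has dimension at least two. These classes therefore contain no edge mutations, and are not detected by the quivers of \cite[\S3]{Prince}.
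\end{rem}

\end{document}
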